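\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\qed}{~$\Box$}


\begin{document}

\title{A Short Proof that $4$-Connected Graphs of Odd Order are Odd $3$-Edge-Colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An edge-coloring of a graph is {\em odd} if each color that appears at a vertex appears there an odd number of times.
Kano, Maezawa and Ozeki proved that every $4$-connected simple graph of odd order has an odd edge-coloring with at most three colors.
We give a short proof of this theorem that uses no outside result except Menger's theorem.
After two easy cases, we construct four colorings that are odd at all vertices but one,
and a count modulo $2$ shows that one of them is odd at that vertex too.
The count does not depend on how many vertices have even degree.
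\end{abstract}

\section{Introduction}

Graphs in this paper are finite and, except in the last section, simple.
We write $\deg_G(v)$ for the degree of a vertex $v$ in a graph $G$,
and call $v$ {\em even} or {\em odd} according to the parity of $\deg_G(v)$.
An {\em odd factor} of $G$ is a spanning subgraph all of whose degrees are odd.

An edge-coloring is {\em odd at $v$} if each color is used on either none or an odd number of the edges incident with $v$,
and it is {\em odd} if it is odd at every vertex.
The least number of colors in an odd edge-coloring of $G$ is the {\em odd chromatic index} $\chi'_o(G)$.
Its study began with the following result.

\begin{theorem}[Pyber \cite{Pyber}]\label{thm-Pyber}
Every graph $G$ satisfies $\chi'_o(G)\le 4$.
If $G$ is connected and has even order, then $\chi'_o(G)\le 3$.
\end{theorem}

Four colors can be necessary when the order is odd, as the wheel with four spokes shows \cite{Pyber}.
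Infinite families of such graphs were found by M\'{a}trai \cite{Matrai} in the connected case,
by Atanasov, Petru\v{s}evski and \v{S}krekovski \cite{APS} in the $2$-connected case,
and by Kano, Maezawa and Ozeki \cite{KMO} in the $3$-connected case.
The main theorem of \cite{KMO} says that this list ends there.

\begin{theorem}[Kano, Maezawa and Ozeki \cite{KMO}]\label{thm-main}
If $G$ is a $4$-connected graph of odd order, then $\chi'_o(G)\le 3$.
\end{theorem}

The proof in \cite{KMO} uses two theorems of Tutte, on non-separating paths and on non-separating cycles.
Its main part has four cases, two of which are divided further.

Recently Park \cite{Park} characterized the $3$-connected graphs with $\chi'_o(G)=4$.
Theorem~\ref{thm-main} is quoted in that paper, but it also follows from Lemmas 2.4 and 3.2 there,
and this is the simplest earlier proof that we know.
When it is reduced to what $4$-connected graphs require, it runs as follows, where $w$ is an even vertex.
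If there is another even vertex, an extremal argument gives a partition of $G-w$ into two connected parts with prescribed parities,
and a coloring is built from this partition \cite[Lemmas 2.3 and 2.4]{Park}.
If $w$ is the only even vertex and has a non-neighbor,
a count over four $T$-joins gives a connected Eulerian subgraph of even order,
from which a coloring is built in a different way \cite[Lemma 3.1 and Fact 2.2]{Park}.
The case in which $w$ is adjacent to all other vertices is treated separately.

In this paper, we replace the first two of these arguments by a single count.
The idea of taking three internally disjoint paths and summing over four objects modulo $2$ appears in Park's Lemma~3.1.
There the objects are $T$-joins and one sums their orders, which decides colorability only when $w$ is the unique even vertex.
Our objects are the colorings themselves, arranged so that we know how often each relevant edge is red.
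The other even vertices then play no role in the count.
Hence we need neither the partition with prescribed parities nor an Eulerian subgraph,
and we never have to control the components of a $T$-join.

What remains are two cases of a few lines each, for which we use known arguments.
Case~1 below is due to M\'{a}trai \cite{Matrai} and Petru\v{s}evski \cite[Lemma 3.2]{Petrusevski},
and Case~2 is the construction in \cite[Theorem 8]{KMO}.
Interchanging two colors on a part of the graph is also a known device; see \cite{LPY,Park}.
All arguments are given in full.

Section~\ref{sec-lemmas} contains two lemmas on extending colorings,
and Section~\ref{sec-proof} contains the proof of Theorem~\ref{thm-main}.
In Section~\ref{sec-remarks}, we comment on how the assumptions are used.

\section{Lemmas}
\label{sec-lemmas}

For a vertex set $A$ of a graph $G$, let $E_G(A)$ be the set of edges with at least one end in $A$,
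and let $\partial_G(A)$ be the set of edges with exactly one end in $A$.
We write $E_G(v)$ for $E_G(\{v\})$, and we call $A$ {\em connected} if it is non-empty and induces a connected subgraph.

Our three colors are red, blue and green.
The {\em red degree} of a vertex is the number of red edges incident with it, and similarly for the other colors.

The first lemma is Pyber's argument for graphs of even order,
with edges allowed to leave the vertex set as in \cite{Matrai} and \cite[Proposition 2.3]{Petrusevski}.

\begin{lemma}\label{lem-extend}
Let $A$ be a connected vertex set of a graph $G$, and let $D\subseteq\partial_G(A)$ satisfy $|D|\equiv|A|\pmod 2$.
Then $E_G(A)$ has a coloring such that the green edges in $\partial_G(A)$ are exactly those of $D$,
and at every vertex of $A$ the coloring is odd and the green degree is odd.
\end{lemma}

\noindent{\em Proof.}
We use induction on $|A|$. Color $D$ green.
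Choose $v\in A$ so that $A'=A-\{v\}$ is empty or connected.
If $A'$ is empty, then $v$ has odd green degree $|D|$.
Otherwise, take an edge $e$ from $v$ to $A'$.
Color the other edges from $v$ to $A'$ green, and color $e$ green if this is needed to make the green degree of $v$ odd.
The set $D'$ of green edges in $\partial_G(A')$ is the symmetric difference of $D$ and the set of green edges at $v$.
Thus $|D'|\equiv|D|+1\equiv|A'|\pmod 2$, and we color $E_G(A')$ by the induction hypothesis applied to $A'$ and $D'$.

In either case, the uncolored edges of $E_G(A)$ join $v$ to vertices outside $A$,
and at most one edge at $v$ is already red or blue.
So we can color them red or blue in such a way that the non-green edges at $v$ all have the same color if their number is odd,
and exactly one of them differs from the rest if their number is positive and even.
\qed

\medskip
Taking $A=V(G)$ and $D=\emptyset$, we see in particular that a connected graph of even order has an odd factor,
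formed by the green edges.

\begin{lemma}\label{lem-last}
Let $v$ be an odd vertex with odd green degree, and suppose that exactly one edge $e$ at $v$ is uncolored.
Then $e$ can be colored red or blue so that the red and blue degrees of $v$ are both odd.
\end{lemma}

\noindent{\em Proof.}
An even number of edges at $v$ are colored, so exactly one of the red and blue degrees of $v$ is even.
Give that color to $e$.
\qed

\medskip
We use Menger's theorem in the following form (see \cite{BM}):
any two vertices of a $3$-connected graph are joined by three internally disjoint paths.

\section{Proof of Theorem~\ref{thm-main}}
\label{sec-proof}

{\em Proof.}
Let $G$ be a $4$-connected graph of odd order $n$.
By the handshaking lemma, $G$ has an even vertex $w$.
Call a coloring of $E(G)$ {\em almost odd} if it is odd at every vertex other than $w$ and no edge at $w$ is green.
Since $\deg_G(w)$ is even, it suffices to find an almost odd coloring in which $w$ has odd red degree.

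\medskip\noindent
\textbf{Case 1} ~{\em $w$ has an even neighbor $y$.}
\medskip

Apply Lemma~\ref{lem-extend} to $A=V(G)-\{w,y\}$ and $D=E_G(y)-\{wy\}$, both of which have odd size.
This colors every edge except $wy$.
Either of red and blue on $wy$ gives an almost odd coloring, and one of the two makes the red degree of $w$ odd.

\medskip\noindent
\textbf{Case 2} ~{\em All neighbors of $w$ are odd, and $w$ is adjacent to every other vertex.}
\medskip

The graph $G-w$ has even order and all its degrees are even, so it has two nonadjacent vertices $x$ and $y$.
The connected graph $G'=G-\{w,x,y\}$ has even order, and hence has an odd factor.
Color this factor green, $E_G(x)$ red, and $E_G(y)$ and the rest of $G'$ blue.
For each $v\in V(G')$, color $wv$ by Lemma~\ref{lem-last}.
The resulting coloring is almost odd.
The red degree is $0$ at $y$ and odd at the $n-2$ vertices other than $w$ and $y$,
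so it is odd at $w$ by the handshaking lemma.

\medskip\noindent
\textbf{Case 3} ~{\em All neighbors of $w$ are odd, and $w$ is not adjacent to some other vertex.}
\medskip

Take a path $wyx$ such that $x$ is not adjacent to $w$.
By Menger's theorem, $G-w$ has two internally disjoint paths $P_1,P_2$ from $x$ to $y$, neither of which is the edge $xy$.
Let $e_i$ and $f_i$ be the edges of $P_i$ at $x$ and at $y$, respectively.
Since $G-\{w,x,y\}$ is connected, we can enlarge the interiors of $P_1$ and $P_2$, one vertex at a time,
to connected sets $A_1$ and $A_2$ that partition $V(G)-\{w,x,y\}$.

For $i=1,2$, let $D_i=\partial_G(A_i)-E_G(w)-\{e_i,f_i\}$.
Apply Lemma~\ref{lem-extend} to $A_i$ twice:
with $D_i$ and with $D_i\cup\{e_i,f_i\}$ if $|D_i|\equiv|A_i|\pmod 2$,
and with $D_i\cup\{e_i\}$ and with $D_i\cup\{f_i\}$ otherwise.
Each of $e_i$ and $f_i$ is green in exactly one of the two colorings obtained.
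Interchanging red and blue in each of them, we get a list of four colorings of $E_G(A_i)$ with the following properties.
\begin{itemize}
\item[(a)] The edges of $D_i$ are green in all four.
\item[(b)] Each edge from $A_i$ to $w$ is red in two and blue in two.
\item[(c)] Each of $e_i$ and $f_i$ is green in two, red in one, and blue in one.
\end{itemize}

Consider the table below that corresponds to the parity of $\deg_G(x)$.
\begin{center}
\begin{tabular}{c|ccc}
\multicolumn{4}{c}{$x$ is odd}\\[2pt]
$j$ & $e_1$ & $e_2$ & $xy$\\ \hline
1 & green & green & green\\
2 & green & red & blue\\
3 & blue & green & red\\
4 & red & blue & green
\end{tabular}
\qquad\qquad
\begin{tabular}{c|ccc}
\multicolumn{4}{c}{$x$ is even}\\[2pt]
$j$ & $e_1$ & $e_2$ & $xy$\\ \hline
1 & blue & blue & blue\\
2 & red & green & green\\
3 & green & red & green\\
4 & green & green & red
\end{tabular}
\end{center}
Every column contains green twice, red once, and blue once.
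So by (c), we can order the list for $A_i$ in such a way that its $j$th coloring gives $e_i$ the color in row $j$.
Let $\varphi_j$ consist of the $j$th colorings of $E_G(A_1)$ and $E_G(A_2)$, together with the color of $xy$ in row $j$.
This is well defined, because the edges between $A_1$ and $A_2$ are green by (a), and it colors every edge except $wy$.

By (a), all edges at $x$ other than $e_1,e_2,xy$ are green.
Hence the table shows that $\varphi_j$ is odd at $x$ and that $x$ has odd green degree.
By Lemma~\ref{lem-extend}, the same holds at every vertex of $A_1\cup A_2$.
Thus the green degree is odd at the $n-2$ vertices other than $w$ and $y$, and it is $0$ at $w$, so it is odd at $y$.
We color $wy$ by applying Lemma~\ref{lem-last} to $y$, which makes $\varphi_j$ almost odd.

Now we count red edges over $\varphi_1,\ldots,\varphi_4$.
The four red degrees of $y$ are odd, so their sum is even.
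Each of $f_1,f_2,xy$ is red exactly once, and the other edges of $E_G(y)-\{wy\}$ are always green.
Therefore $wy$ is red an odd number of times.
Every other edge at $w$ is red exactly twice by (b).
Hence the four red degrees of $w$ have an odd sum, and one of them is odd, as required.
\qed

\section{Remarks on the assumptions}
\label{sec-remarks}

The proof uses only that $G$ is connected, has odd order, and has an even vertex $w$ such that $G-w$ is $3$-connected.

The nonadjacent pair in Case~2 exists because $G$ is simple.
It was asked in \cite{KMO} whether Theorem~\ref{thm-main} extends to multigraphs,
and this step points to an example showing that it does not.
Let $n\ge5$ be odd, fix a vertex $w$ of $K_n$, and double each edge of a perfect matching of $K_n-w$.
The resulting multigraph is $4$-connected, and $w$ is its only even vertex.

Suppose that it has an odd edge-coloring with our three colors.
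Then $w$ sees exactly two colors, say red and blue, and every other vertex sees one color or all three.
No vertex sees only green, since all other vertices are adjacent to $w$.
By the handshaking lemma for the green edges, an even number of vertices see all three colors.
By the same lemma for the red edges, an odd number of vertices see only red, and likewise an odd number see only blue.
But a vertex seeing only red is adjacent to a vertex seeing only blue, a contradiction.

\end{document}
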